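\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\rk}{\operatorname{\mathsf{rk}}}
\newcommand{\cd}{\operatorname{\mathsf{cd}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Br}{\operatorname{\mathsf{Br}}}
\newcommand{\corr}{\operatorname{\mathsf{cor}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\mg}[1]{{#1}^{\times}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\vf}{\varphi}
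\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Optimal isotropy bounds for orthogonal involutions]{Optimal isotropy bounds for orthogonal involutions over fields with $\I^3=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic different from $2$ with $\I^3F=0$ and finite $u$-invariant $u$. We show that the orthogonal $u$-invariant of a quaternion division algebra over $F$ is at most $2\lfloor u/4\rfloor+3$, and that this is optimal for every possible $u$. For a division algebra which is a tensor product of $r\geq 2$ quaternion algebras, we obtain the bound $\max\{4,\lceil (u+r)/2^r\rceil+1\}$, which is optimal whenever $u+r>2^{r+1}$.

\medskip\noindent
{\sc Classification} (MSC 2020): 16K20, 16W10, 11E39
\end{abstract}

\maketitle

\section{Introduction}

All fields in this article have characteristic different from $2$. Consider a field $F$ for which $\I^3F$, the cube of the fundamental ideal of the Witt ring, vanishes. By the work of E.~Bayer-Fluckiger and R.~Parimala \cite{BP95} and of D.~Lewis and J.-P.~Tignol \cite{LT99}, an orthogonal involution on a given central simple $F$-algebra is determined by its Clifford algebra. This does not say in which degrees a given Brauer class of Clifford algebras occurs, and so it does not decide isotropy.

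Let $D$ be a central $F$-division algebra with an orthogonal involution. Its \emph{orthogonal $u$-invariant} $u^+(D)$ is the supremum of the ranks of the anisotropic hermitian forms over $D$; see \cite{Mah05}. One wants to bound it in terms of the $u$-invariant $u(F)$. For a tensor product $D$ of $r$ quaternion algebras, Z.~Wu \cite{Wu18}, extending \cite{Mah05} and \cite{PS13}, proved that $u^+(D)\leq\frac15(4+(\frac94)^r)\,u(F)$, with no hypothesis on $\I^3F$; see \cite{BB25} for refinements. Assuming $\I^3F=0$, K.J.~Becher and F.K.~Bing\"ol \cite[Theorem 5.4, Corollary 5.8]{BB24} obtained for a quaternion division algebra $Q$ that $u^+(Q)\leq 2\lceil\frac{u(F)}4\rceil+3$. They showed that this is optimal when $u(F)=4$, and they lowered it to $5$ when $u(F)=6$.

Here we determine the optimal bound for quaternion algebras for all values of $u(F)$, and we treat algebras of higher degree as well. Let $\I^3F=0$ and let $D$ be a division algebra which is a tensor product of $r$ quaternion algebras. In Theorem~\ref{T:main} we prove that
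\[
u^+(D)\ \leq\
\begin{cases}
2\big\lfloor\frac{u(F)}4\big\rfloor+3&\text{if } r=1,\\[1ex]
\max\big\{4,\ \big\lceil\frac{u(F)+r}{2^r}\big\rceil+1\big\}&\text{if } r\geq2.
\end{cases}
\]
In this situation $u(F)$, if finite, is even and at least $2r+2$. By Theorem~\ref{T:examples}, the first bound is attained for every such value of $u(F)$, and the second one for every such value with $u(F)+r>2^{r+1}$. For instance, the optimal bound for biquaternion algebras is $\lfloor\frac{u(F)}4\rfloor+2$ as soon as $u(F)\geq8$. For each $r\geq2$ there remain finitely many values of $u(F)$ for which we only show that the optimal bound is $2$, $3$ or $4$; see Remark~\ref{R:open}. The results cover all division algebras of exponent $2$ and degree at most $8$, and those of any degree when the cohomological $2$-dimension $\cd_2F$ is at most $2$.

The upper bounds come from an existence theorem for involutions with prescribed Clifford algebra (Theorem~\ref{T:realise}). When $\cd_2F\leq2$, it also yields a necessary and sufficient condition for isotropy in terms of the index of the Clifford algebra (Corollary~\ref{C:criterion}).

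Section~\ref{S:length} collects facts on the symbol length. In Section~\ref{S:pairs} we construct Brauer classes of small length over a biquadratic extension with three prescribed corestrictions. This is the main new ingredient. After the preparations of Section~\ref{S:forms}, it allows us in Section~\ref{S:realise} to halve the index and the degree simultaneously, with no loss in the estimates. Section~\ref{S:u} contains the upper bounds and Section~\ref{S:examples} the examples. Two ideas are taken from \cite[Section~5]{BB24}: to compare the quadratic forms attached to the two components of a Clifford algebra, and to reach a non-trivial discriminant through the quadratic extension that it defines. The examples use A.~Merkurjev's construction \cite{Mer91}, in the manner of \cite{LM94} and \cite[Section~4]{BB23}.

We use \cite{EKM08} and \cite{Lam05} as references for quadratic forms, and \cite{BOI} for involutions. The set $\nat$ contains $0$, and $\nat^+=\nat\smallsetminus\{0\}$.

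\section{Quadratic forms and symbol length}\label{S:length}

\emph{Up to the end of Section~\ref{S:u}, we assume that $\I^3F=0$.} This property passes to quadratic extensions \cite[Corollary 35.8]{EKM08}. All quadratic and hermitian forms are non-degenerate, and values of quadratic forms are understood to be non-zero. We write $\pf{x,y}=\la1,-x,-y,xy\ra$.

Let $\Br_2(F)$ be the $2$-torsion part of the Brauer group. A \emph{symbol} is the class $(x,y)$ of a quaternion algebra, possibly split. The \emph{length} $\ell(\beta)$ of $\beta\in\Br_2(F)$ is the least number of symbols with sum $\beta$. For an \'etale algebra these notions are taken componentwise, and $\ell$ denotes the maximum over the components.

The Clifford invariant $e_2\colon\I^2F\to\Br_2(F)$ is an isomorphism; see \cite[Propositions 3.11 and 3.13]{BB24}. For $m\in\nat$, we have $\ell(\beta)\leq m$ if and only if $\beta=e_2(\vf)$ for a form $\vf$ in $\I^2F$ of dimension $2m+2$; see \cite{Mer91}. So for $\beta\neq0$, the anisotropic form corresponding to $\beta$ has dimension $2\ell(\beta)+2$. Any form $\vf$ in $\I^2F$ satisfies $\lambda\vf\simeq\vf$ for all $\lambda\in\mg F$, and hence is universal if $\dim\vf>0$.

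If $\vf\perp-\psi$ is isotropic and $\vf,\psi$ have positive dimension, then $\vf$ and $\psi$ have a common value. By induction, if $\vf\perp-\psi$ has Witt index at least $i$, where $i\leq\min\{\dim\vf,\dim\psi\}$, then $\vf$ and $\psi$ have a common subform of dimension $i$.

\begin{lem}\label{L:common}
Let $t,l\in\nat$ with $t\leq l$. Let $\beta_+,\beta_-\in\Br_2(F)$ with $\ell(\beta_\pm)\leq l$ and $\ell(\beta_++\beta_-)\leq2t$. Then $\beta_\pm=\rho_\pm+\rho$ with $\ell(\rho_\pm)\leq t$ and $\ell(\rho)\leq l-t$.
\end{lem}
\begin{proof}
Write $\beta_\pm=e_2(\vf_\pm)$ with $\dim\vf_\pm=2l+2$. The form $\vf_+\perp-\vf_-$ is Witt equivalent to a form of dimension $4t+2$. Hence $\vf_\pm\simeq\vartheta\perp\psi_\pm$ with $\dim\vartheta=2(l-t)+1$. Choose $c\in\mg F$ such that $\vartheta\perp\la c\ra$ lies in $\I^2F$, and set $\rho=e_2(\vartheta\perp\la c\ra)$ and $\rho_\pm=e_2(\psi_\pm\perp\la-c\ra)$.
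\end{proof}

We call $a\in\mg F$ a \emph{slot} of the symbol $\eta=(x,y)$ if $\eta=(a,b)$ for some $b\in\mg F$. The slots of $\eta$ are the values of $q_\eta=\la x,y,-xy\ra$. If $a$ and $a'$ are slots of $\eta$, then $\eta=(a,n)=(a',n)$ for some $n\in\mg F$, by the Common Slot Theorem \cite[Chap.~III, Theorem 4.13]{Lam05}.

For a quadratic field extension $K/F$, we denote by $s\colon K\to F$ an $F$-linear map with kernel $F$ and by $s_*$ the associated transfer. For $w\in\mg K$, the form $s_*\la w\ra$ is similar to $\la1,-\N_{K/F}(w)\ra$. On $\I^2K$ we have $e_2\circ s_*=\corr_{K/F}\circ\, e_2$; see \cite{Ara75}. In particular, for a symbol $\pi$ over $K$, the $6$-dimensional form $s_*(-q_\pi)$ lies in $\I^2F$ and has Clifford invariant $\corr_{K/F}\pi$.

\begin{lem}\label{L:slots}
Let $\eta$ be a symbol over $F$ and let $a,c,x,y\in\mg F$.
\begin{enumerate}[$(a)$]
\item For any quadratic \'etale $F$-algebra $Z$ and any $z\in\mg Z$, there exists $\nu\in\mg F$ such that $z\nu$ is a slot of $\eta_Z$. In particular, there exists $\nu\in\mg F$ such that $\nu$ and $a\nu$ are slots of $\eta$.
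\item There is a slot $n$ of $\eta$ with $(a,n)=0$.
\item If $\eta+(x,y)$ is a symbol, then $\eta$ has a slot $y'$ with $(x,y')=(x,y)$.
\item If $(x,y)+(x,c)+(a,y)$ is a symbol, then there exist $a',c'\in\mg F$ with $(a',y)=(a,y)$, $(x,c')=(x,c)$ and $(a',c')=0$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ The product of a binary form with $q_\eta$ is similar to a $6$-dimensional subform of a $3$-fold Pfister form, so it is isotropic. If $Z=F\times F$ and $z=(z_1,z_2)$, we take for $\nu$ a common value of $z_1q_\eta$ and $z_2q_\eta$. If $Z$ is a field, the isotropy of $s_*(z(q_\eta)_Z)\simeq s_*\la z\ra\otimes q_\eta$ yields a vector $v\neq0$ with $\nu=zq_\eta(v)\in F$. If $\nu\neq0$, then $z\nu$ is a slot of $\eta_Z$. Otherwise $\eta_Z=0$, and every element of $\mg Z$ is a slot.

$(b)$ By $(a)$ and the Common Slot Theorem, $\eta=(\nu,n)=(a\nu,n)$ for some $\nu,n\in\mg F$.

For the other two parts, note the following. If $\vf$ is a $6$-dimensional form in $\I^2F$ and $e_2(\vf)$ is a symbol, then every $5$-dimensional subform $\psi$ of $\vf$ is isotropic. Indeed, $\psi\perp\la\lambda\ra\simeq\vf\simeq\vf'\perp\hh$ for some $\lambda\in\mg F$ and some form $\vf'$ in $\I^2F$. As $\vf'$ represents $\lambda$, we may cancel $\la\lambda\ra$.

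$(c)$ The form $y\la1,-x\ra\perp-q_\eta\perp\la x\ra$ is Witt equivalent to $\la1\ra\perp-q_\eta\perp-\pf{x,y}$. Hence $y\la1,-x\ra\perp-q_\eta$ is isotropic. Take for $y'$ a common value of $y\la1,-x\ra$ and $q_\eta$.

$(d)$ The form $c\la1,-x\ra\perp a\la1,-y\ra\perp\la-1,xy\ra$ is Witt equivalent to $\pf{x,y}\perp-\pf{x,c}\perp-\pf{a,y}$. Hence $c\la1,-x\ra\perp a\la1,-y\ra\perp\la-1\ra$ is isotropic. Choosing common values twice, we find values $c'$ of $c\la1,-x\ra$ and $a'$ of $a\la1,-y\ra$ such that $\la c',a',-1\ra$ is isotropic.
\end{proof}

\begin{lem}\label{L:quad}
Let $K/F$ be a quadratic field extension, $\beta\in\Br_2(F)$, $\gamma\in\Br_2(K)$ and $j\in\nat$.
\begin{enumerate}[$(a)$]
\item If $\ell(\beta)\leq2j$, then $\beta$ is the corestriction of a class in $\Br_2(K)$ of length at most $j$.
\item $\ell(\beta)\leq\ell(\beta_K)+1$.
\item $2\ell(\gamma)+1\leq u(F)+\ell(\corr_{K/F}\gamma)$.
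\end{enumerate}
\end{lem}
\begin{proof}
Part $(b)$ is \cite[Lemma 3.12]{BB24}. For the other parts, consider an anisotropic form $\Phi$ in $\I^2K$. By \cite[Proposition 34.1]{EKM08}, we have $\Phi\simeq\vartheta_K\perp\psi$, where $\vartheta$ is a form over $F$ and $s_*\psi$ is anisotropic. Since $s_*\psi$ is Witt equivalent to $s_*\Phi$, we get
\[\dim\psi\leq\ell(\corr_{K/F}e_2(\Phi))+1.\]
As $\dim\vartheta\leq u(F)$, taking $e_2(\Phi)=\gamma$ gives $(c)$, the case $\gamma=0$ being trivial.

By Lemma~\ref{L:slots}~$(b)$ and the projection formula, $\corr_{K/F}\colon\Br_2(K)\to\Br_2(F)$ is surjective. To prove $(a)$, we may thus choose $\Phi$ with $\corr_{K/F}e_2(\Phi)=\beta$. Then $\dim\psi\leq2j+1$. Let $\vartheta'$ be a form over $F$ of dimension $2j+2-\dim\psi$ with the same discriminant as $\vartheta$. Then $\vartheta'_K\perp\psi$ lies in $\I^2K$, and its Clifford invariant is as required.
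\end{proof}

The next statement is known; see \cite{Kah90}. We recall the argument.

\begin{prop}\label{P:decomposable}
Let $D$ be a central $F$-division algebra of exponent $2$ and degree $2^r$. If $r\leq3$ or $\cd_2F\leq2$, then $D$ is a tensor product of $r$ quaternion algebras.
\end{prop}
\begin{proof}
We have to show that $\ell([D])\leq r$. By Lemma~\ref{L:quad}~$(b)$, this holds if $D$ is split by a tower of $r$ quadratic extensions. For $r\leq3$ such a tower exists, by theorems of Albert and Rowen; see \cite{Row78}. For any $r$, it exists over the fixed field $F'$ of a Sylow pro-$2$-subgroup of the absolute Galois group. If $\cd_2F\leq2$, then $\I^3F'=0$, so $\ell([D_{F'}])\leq r$. By Springer's Theorem, the anisotropic form corresponding to $[D]$ stays anisotropic over $F'$. Therefore $\ell([D])=\ell([D_{F'}])$.
\end{proof}

\section{Brauer classes with prescribed corestrictions}\label{S:pairs}

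We consider pairs of Brauer classes whose sum has small length. The first aim is to break such a pair into pairs of symbols with a common slot.

\begin{lem}\label{L:presentation}
For any two symbols $\eta_+,\eta_-$ over $F$, there exist $x,y,a,c\in\mg F$ such that
\[\eta_+=(x,y),\qquad\eta_-=(x,y)+(x,c)+(a,y)\qquad\text{and}\qquad(a,c)=0.\]
\end{lem}
\begin{proof}
Write $\eta_+=(x,y_0)$. By Lemma~\ref{L:slots}~$(a)$, there is $\nu\in\mg F$ such that $\nu$ and $\nu y_0$ are slots of $\eta_-$. Then $\eta=\eta_-+(x,\nu)$ and $\eta+(x,y_0)$ are symbols. By Lemma~\ref{L:slots}~$(c)$, we can write $\eta_+=(x,y)$ and $\eta=(a_0,y)$. Thus $\eta_-=(x,y)+(x,\nu y)+(a_0,y)$, and we conclude by Lemma~\ref{L:slots}~$(d)$.
\end{proof}

\begin{lem}\label{L:factor}
Let $a,c\in\mg F$ with $(a,c)=0$, and let $\rho\in\Br_2(F)$ with $\ell(\rho)\leq2$. There exist $\mu,n\in\mg F$ such that $(\mu,c)=(a,n)=0$ and $\rho+(\mu,n)$ is a symbol.
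\end{lem}
\begin{proof}
If $c$ is a square, this follows from Lemma~\ref{L:slots}~$(b)$. Otherwise let $K=F(\sqrt c)$ and write $a=\N_{K/F}(\kappa)$. By Lemma~\ref{L:quad}~$(a)$, we have $\rho=\corr_{K/F}\pi$ for a symbol $\pi$. So $\rho=e_2(\vf)$ for the $6$-dimensional form $\vf=s_*(-q_\pi)$. By Lemma~\ref{L:slots}~$(a)$, applied over $K$, there exists $w\in\mg K$ such that $q_\pi$ represents $w$ and $\kappa w$. Set $\mu=\N_{K/F}(w)$, so that $(\mu,c)=0$.

The subforms $s_*\la-w\ra$ and $s_*\la-\kappa w\ra$ of $\vf$ are similar to $\la1,-\mu\ra$ and $\la1,-a\mu\ra$. As $\vf$ is isometric to all its scalar multiples, it contains each of the latter two forms. Write $\vf\simeq\la1,-\mu\ra\perp\psi$. By Witt Cancellation, $\la-\mu\ra\perp\psi$ represents $-a\mu$. Hence $\psi$ and $\mu\la1,-a\ra$ have a common value $\mu n$. Then $(a,n)=0$, and $\la1,-\mu,\mu n\ra$ is a common subform of $\vf$ and $\pf{\mu,n}$. Therefore $\vf\perp-\pf{\mu,n}$ is Witt equivalent to a $4$-dimensional form.
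\end{proof}

\begin{prop}\label{P:blocks}
Let $\eta_+,\eta_-$ be symbols over $F$ and let $\rho\in\Br_2(F)$ with $\ell(\rho)\leq2$. There exist $a_\pm,a'_\pm,b,b'\in\mg F$ and a symbol $\eta$ such that
\[\eta_\pm+\rho=(a_\pm,b)+(a'_\pm,b')+\eta.\]
\end{prop}
\begin{proof}
Choose $x,y,a,c$ by Lemma~\ref{L:presentation} and then $\mu,n$ by Lemma~\ref{L:factor}. Set $\eta=\rho+(\mu,n)$. Since $(\mu,c)=(a,n)=0$, we have
\[\eta_++(\mu,n)=(y,x\mu)+(\mu,yn),\qquad\eta_-+(\mu,n)=(yc,x\mu)+(a\mu,yn).\qedhere\]
\end{proof}

\begin{lem}\label{L:block}
Let $a_+,a_-,b\in\mg F$, let $\eta$ be a symbol over $F$, and set $\beta_\pm=(a_\pm,b)+\eta$. For every quadratic \'etale $F$-algebra $Z$, there is a symbol $\xi$ over $Z$ such that $\corr_{Z/F}\xi=\beta_++\beta_-$ and $\xi+(\beta_+)_Z$ is a symbol.
\end{lem}
\begin{proof}
By Lemma~\ref{L:slots}~$(b)$, the symbol $\beta_++\beta_-=(a_+a_-,b)$ has a slot $n=\N_{Z/F}(z)$ with $z\in\mg Z$. Its sum with $(a_+,b)$ is a symbol. By Lemma~\ref{L:slots}~$(c)$, we can therefore write $\beta_++\beta_-=(n,x)$ and $(a_+,b)=(e,x)$ with $e,x\in\mg F$. By Lemma~\ref{L:slots}~$(a)$, there is $\nu\in\mg F$ such that $ez\nu$ is a slot of $\eta_Z$. Set $\xi=(z\nu,x)$. Then $\corr_{Z/F}\xi=(n,x)$, and $\xi+(\beta_+)_Z=(ez\nu,x)+\eta_Z$ is a symbol.
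\end{proof}

Let now $a_+,a_-\in\mg F$ be such that $a_+a_-$ is not a square. We set
\begin{equation}\label{E:biquadratic}
K_\pm=F[X]/(X^2-a_\pm),\quad E=K_+\otimes_FK_-,\quad K=F(\sqrt{a_+a_-})\subseteq E.
\end{equation}
Then $E=K\otimes_FK_+=K\otimes_FK_-$. Let $\iota,\iota_+,\iota_-$ be the conjugations of the quadratic \'etale extensions $E/K$, $E/K_+$, $E/K_-$. With the identity, they form a Klein four-group.

\begin{prop}\label{P:three}
In the situation of \eqref{E:biquadratic}, let $j,t\in\nat$ with $j\geq4t$, and let $\beta_+,\beta_-\in\Br_2(F)$ with $\ell(\beta_\pm)\leq2j$ and $\ell(\beta_++\beta_-)\leq4t$. There exists $\gamma\in\Br_2(E)$ with
\[\ell(\gamma)\leq j,\qquad\corr_{E/K_\pm}\gamma=(\beta_\pm)_{K_\pm}\qquad\text{and}\qquad\corr_{E/K}\gamma=(\beta_++\beta_-)_K.\]
\end{prop}
\begin{proof}
By Lemma~\ref{L:common}, we have $\beta_\pm=\rho_\pm+\rho$ with $\ell(\rho_\pm)\leq2t$ and $\ell(\rho)\leq2j-2t$. By Lemma~\ref{L:quad}~$(a)$, these three classes are corestrictions of classes $\tilde\rho_\pm,\tilde\rho\in\Br_2(K)$ with $\ell(\tilde\rho_\pm)\leq t$ and $\ell(\tilde\rho)\leq j-t$. Set $\tilde\beta_\pm=\tilde\rho_\pm+\tilde\rho$, so that $\corr_{K/F}\tilde\beta_\pm=\beta_\pm$.

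We apply Proposition~\ref{P:blocks} over $K$ a total of $t$ times, each time to one symbol of $\tilde\rho_+$, one of $\tilde\rho_-$ and two of $\tilde\rho$. This gives
\[\tilde\beta_\pm=\sum_{i=1}^{2t}(a_{i,\pm},b_i)+\sum_{i=1}^{j-2t}\eta_i\]
with $a_{i,\pm},b_i\in\mg K$ and symbols $\eta_i$ over $K$. Note that $j-2t\geq2t$. For $1\leq i\leq2t$, we apply Lemma~\ref{L:block} to $E/K$ and the classes $(a_{i,\pm},b_i)+\eta_i$. The sum $\xi\in\Br_2(E)$ of the resulting symbols satisfies
\[\corr_{E/K}\xi=\tilde\beta_++\tilde\beta_-,\qquad\ell(\xi)\leq2t,\qquad\ell(\xi+(\tilde\beta_+)_E)\leq j-2t.\]
The first relation implies that $\iota(\xi+(\tilde\beta_+)_E)=\xi+(\tilde\beta_-)_E$. We may therefore set
\[\gamma=\xi+\iota_+(\xi+(\tilde\beta_+)_E)=\xi+\iota_-(\xi+(\tilde\beta_-)_E).\]
Then $\ell(\gamma)\leq j$. Since $\corr_{E/K_\pm}\circ\,\iota_\pm=\corr_{E/K_\pm}$, we have
\[\corr_{E/K_\pm}\gamma=\corr_{E/K_\pm}((\tilde\beta_\pm)_E)=(\corr_{K/F}\tilde\beta_\pm)_{K_\pm}=(\beta_\pm)_{K_\pm}.\]
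Finally, $\iota_+$ restricts to the non-trivial automorphism of $K/F$. Hence $\corr_{E/K}\gamma$ is the sum of $\tilde\beta_++\tilde\beta_-$ and its conjugate, which is $(\beta_++\beta_-)_K$.
\end{proof}

\section{Hermitian forms and their invariants}\label{S:forms}

Let $\alpha\in\Br_2(F)$. We fix a division algebra $D$ of class $\alpha$ and an orthogonal involution $\tau$ on $D$. By a \emph{form over $\alpha$} we mean a hermitian form $h$ over $(D,\tau)$. The adjoint involutions of these forms are the orthogonal involutions on the algebras of class $\alpha$ \cite[Theorem 4.2]{BOI}, and a form is isotropic or hyperbolic if and only if its adjoint involution is. If $h$ is defined on $V$, we set
\[\deg h=\deg\End_DV=\rk h\cdot\ind\alpha.\]
For a field extension $L/F$, Morita equivalence identifies the forms over $\alpha_L$ with the hermitian forms over $(D_L,\tau_L)$. If $L/F$ is finite and $s\colon L\to F$ is a non-zero linear map, then a form $g$ over $\alpha_L$ has a \emph{transfer} $s_*g=(\mathrm{id}_D\otimes s)\circ g$. This is a form over $\alpha$ of degree $[L:F]\deg g$.

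Let $\deg h=2k$. We denote by $e_1(h)\in\mg F/F^{\times2}$ the discriminant and by $C(h)$ the Clifford algebra of the adjoint involution. We recall some facts from \cite[Theorems 8.10 and 9.12]{BOI}. The centre $Z$ of $C(h)$ is the quadratic \'etale algebra given by $e_1(h)$, and $C(h)$ has degree $2^{k-1}$ over $Z$. If $k$ is even, then
\[[C(h)]\in\Br_2(Z)\qquad\text{and}\qquad\corr_{Z/F}[C(h)]=\alpha.\]
If $e_1(h)$ is trivial, then $C(h)\simeq C^+\times C^-$, where $[C^-]=[C^+]+\alpha$ and $2[C^+]=k\alpha$. In this case $e_2(h)\in\Br(F)/\la\alpha\ra$ denotes the coset $\{[C^+],[C^-]\}$. Equalities involving $e_2(h)$ are read modulo $\alpha$.

\begin{lem}\label{L:invariants}
For forms of even degree, the following hold:
\begin{enumerate}[$(a)$]
\item The invariant $e_1$, and $e_2$ where it is defined, are trivial on hyperbolic forms and are homomorphisms with respect to $\perp$.
\item $e_2(h\perp-\lambda h)=(e_1(h),\lambda)$ for any $\lambda\in\mg F$.
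\item Let $L/F$ be finite separable and let $g$ be a form over $\alpha_L$. Then $e_1(s_*g)=\N_{L/F}(e_1(g))$. If $e_1(g)$ is trivial, then $e_2(s_*g)=\corr_{L/F}e_2(g)$.
\end{enumerate}
\end{lem}
\begin{proof}
For quadratic forms these rules are classical; see \cite{Lam05} and \cite{Ara75}. Let $F'$ be the function field of the Severi--Brauer variety of $D$. Over $F'$, Morita equivalence turns our forms into quadratic forms, compatibly with sums, scalar multiples and the transfer from the field $L\otimes_FF'$. As $F$ is algebraically closed in $F'$, the map on square classes is injective. By Amitsur's Theorem, so is $\Br(F)/\la\alpha\ra\to\Br(F')$.
\end{proof}

\begin{thm}[Lewis--Tignol]\label{T:LT}
Two orthogonal involutions on a central simple $F$-algebra are conjugate if their Clifford algebras are isomorphic as $F$-algebras.
\end{thm}
\begin{proof}
As $\I^3F=0$, this is \cite[Theorem A]{LT99}.
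\end{proof}

In particular, a form of even rank with trivial $e_1$ and $e_2$ is hyperbolic.

\begin{lem}\label{L:descent}
Let $Z=F(\sqrt d)$ be a quadratic field extension and let $s\colon Z\to F$ have kernel $F$. Let $g$ be a form over $\alpha_Z$ such that $\ind\alpha$ divides $\deg g$ and $s_*g$ is hyperbolic. Then $g\simeq h_Z$ for a form $h$ over $\alpha$.
\end{lem}
\begin{proof}
Suppose first that $g$ is anisotropic, and let $V$ be its underlying module. There is a $D$-subspace $W$ of half the dimension of $V$ on which $s_*g$ vanishes, that is, $g(W,W)\subseteq D$. For $v\in W\cap W\sqrt d$, both $g(v,v)$ and $g(v,v)\sqrt d$ lie in $D$, whence $g(v,v)=0$ and $v=0$. So $V=W\oplus W\sqrt d$ and $g\simeq(g|_W)_Z$.

In general, we apply this to the anisotropic part of $g$. We get $g\simeq h'_Z\perp g'$, where $g'$ is hyperbolic of degree $i\cdot\deg D$ for some $i\in\nat$. It remains to find a form of rank $i$ over $\alpha$ which becomes hyperbolic over $Z$. This is clear if $i$ is even. Let $i$ be odd. As $2\ind\alpha_Z$ divides $\deg g'$, the algebra $D_Z$ is not a division algebra. Hence there is $z\in D$ with $z^2=d$. By \cite[Theorem 4.14]{BOI}, $D$ has an orthogonal involution $\sigma$ with $\sigma(z)=-z$. The idempotent $e=\frac12(1+z\otimes\sqrt d^{\,-1})$ of $D_Z$ satisfies $\sigma_Z(e)=1-e$. Thus $\sigma$ is adjoint to a form of rank $1$ which becomes hyperbolic over $Z$, and we take $i$ copies of this form.
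\end{proof}

\begin{lem}\label{L:absorb}
Let $h$ be a form over $\alpha$ on $V\neq0$, of even degree and trivial discriminant. Let $L\subseteq\End_DV$ be a subfield consisting of symmetric elements, such that $L/F$ is a tower of quadratic extensions and $\alpha_L=0$. Let $j\in\nat$ and $\rho\in\Br_2(F)$ with $\ell(\rho)\leq j[L:F]$. Then there is a form $h'$ over $\alpha$ of trivial discriminant with
\[\deg h'=\deg h+2j[L:F]\qquad\text{and}\qquad e_2(h')=e_2(h)+\rho.\]
\end{lem}
\begin{proof}
Fix a non-zero linear map $s\colon L\to F$ and view $V$ as a $D_L$-module. As the elements of $L$ are symmetric, we have $h=s_*g$ for the form $g$ over $\alpha_L$ determined by $(\mathrm{id}_D\otimes s)(g(v,w)\lambda)=h(v,\lambda w)$ for $v,w\in V$ and $\lambda\in L$. Since $\alpha_L=0$, we may identify the forms over $\alpha_L$ with quadratic forms over $L$.

By repeated use of Lemma~\ref{L:quad}~$(a)$, we have $\rho=\corr_{L/F}e_2(\vf)$ for a form $\vf$ in $\I^2L$ of dimension $2j+2$. Since $\vf$ is universal, $g\perp\vf\simeq g'\perp\hh$ with $\dim g'=\dim g+2j$. By Lemma~\ref{L:invariants}, we may take $h'=s_*g'$.
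\end{proof}

\section{Involutions with prescribed Clifford algebra}\label{S:realise}

Let $Z$ be a quadratic \'etale $F$-algebra, $\gamma\in\Br_2(Z)$ and $\alpha=\corr_{Z/F}\gamma$. We say that a form $h$ over $\alpha$ of degree divisible by $4$ \emph{realises} $\gamma$ if some $F$-isomorphism from the centre of $C(h)$ to $Z$ takes $[C(h)]$ to $\gamma$. For $Z=F\times F$ and $\gamma=(\beta_+,\beta_-)$, this means that $e_1(h)$ is trivial and $e_2(h)=\beta_+$. For a field $Z=F(\sqrt d)$, it means that $e_1(h)=dF^{\times2}$ and $e_2(h_Z)=\gamma$, because the conjugate of $\gamma$ is $\gamma+\alpha_Z$. Hence the condition depends only on the Witt class of $h$.

For $r,n\in\nat^+$ such that $k=2^{r-1}n$ is even, consider the following statement.
\begin{quote}
$\R(r,n)$: Let $F$ be any field with $\I^3F=0$, let $Z$ be a quadratic \'etale $F$-algebra, $\gamma\in\Br_2(Z)$ and $\alpha=\corr_{Z/F}\gamma$. If $\ell(\alpha)\leq r$ and $\ell(\gamma)\leq k-1$, then $\gamma$ is realised by a form of degree $2k$ over~$\alpha$.
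\end{quote}

\begin{thm}\label{T:realise}
The statement $\R(r,n)$ holds if $r=1$ and $n$ is even, and it holds if $r\geq2$ and $n\geq3$.
\end{thm}

The proof occupies the rest of this section.

\begin{lem}\label{L:split}
If $\R(r,n)$ holds whenever $Z=F\times F$, then it holds in general.
\end{lem}
\begin{proof}
Let $Z=F(\sqrt d)$ be a field. We apply the hypothesis, over the base field $Z$, to the pair $(\gamma,\gamma+\alpha_Z)$. We obtain a form $g$ of degree $2k$ over $\alpha_Z$ with trivial discriminant and $e_2(g)=\gamma$. As $\ind\alpha$ divides $2k=2^rn$, the form $s_*g$ has even rank. Its discriminant is trivial, and so is $e_2(s_*g)$, which is the coset of $\corr_{Z/F}\gamma=\alpha$. Hence $s_*g$ is hyperbolic. By Lemma~\ref{L:descent}, we have $g\simeq h_Z$ for a form $h$ over $\alpha$.

If $e_1(h)=dF^{\times2}$, we are done. Otherwise $e_1(h)$ is trivial. Then $\gamma$ is extended from $\Br_2(F)$, so $\alpha=0$ and $h$ is a quadratic form. Multiplying one entry of a diagonalisation of $h$ by $d$ corrects the discriminant without changing $h_Z$.
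\end{proof}

In the next three proofs we are therefore given $\beta_+,\beta_-\in\Br_2(F)$ with $\ell(\beta_\pm)\leq k-1$ such that $\alpha=\beta_++\beta_-$ has length at most $r$. We look for a form $h$ over $\alpha$ of degree $2k$ and trivial discriminant with $e_2(h)=\beta_+$.

\begin{prop}\label{P:base}
The statement $\R(1,n)$ holds for even $n$, and $\R(2,n)$ holds for odd $n$.
\end{prop}
\begin{proof}
If $\alpha=0$, we take a quadratic form of dimension $2k$ in $\I^2F$ with Clifford invariant $\beta_+$. Let $\alpha\neq0$. By Lemma~\ref{L:common}, we have $\beta_\pm=[Q_\pm]+\rho$ with quaternion algebras $Q_\pm$ and $\ell(\rho)\leq k-2$. The tensor product of the canonical involutions on $Q_+\otimes_FQ_-$ is adjoint to a form $h_0$ of degree $4$ over $\alpha$, and $C(h_0)\simeq Q_+\times Q_-$ by \cite[Example 8.19]{BOI}. For standard generators $i_\pm,j_\pm$ of $Q_\pm$, the elements $i_+\otimes i_-$ and $j_+\otimes j_-$ are symmetric and commute.

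If $\ell(\alpha)=2$, then $Q_+\otimes_FQ_-$ is a division algebra, and these two elements generate a biquadratic maximal subfield $L$. In this case $r=2$ and $n$ is odd, so $4$ divides $k-2$. If $\ell(\alpha)=1$, then by Albert's Theorem \cite[Chap.~III, Theorem 4.8]{Lam05} we may choose the generators with $j_+^2=j_-^2$. Then $L=F(i_+\otimes i_-)$ is a quadratic field extension splitting $\alpha$.

In both cases $\alpha_L=0$ and $[L:F]$ divides $k-2$. We conclude by applying Lemma~\ref{L:absorb} to $h_0$ and $\rho$, with $j=(k-2)/[L:F]$.
\end{proof}

\begin{prop}\label{P:even}
The statement $\R(2,n)$ holds for even $n\geq4$.
\end{prop}
\begin{proof}
In view of $\R(1,2n)$, we may assume that $\ell(\alpha)=2$, so that $\ind\alpha=4$. We have $k=2n\geq8$. By Lemma~\ref{L:common}, $\beta_\pm=\rho_\pm+\rho$ with $\ell(\rho_\pm)\leq5$ and $\ell(\rho)\leq k-6$. By $\R(2,3)$, the pair $(\rho_+,\rho_-)$ is realised by a form of rank $3$ over $\alpha$. We write it as $h_1\perp h_2\perp h_3$ with forms $h_i$ of degree $4$.

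Let $d,d'\in\mg F$ represent $e_1(h_1)=e_1(h_2\perp h_3)$ and $e_1(h_2)$, respectively. Let $Z$ be the centre of $C(h_2\perp h_3)$ and $\gamma'=[C(h_2\perp h_3)]\in\Br_2(Z)$. Over $F(\sqrt d,\sqrt{d'})$, the forms $h_2$ and $h_3$ have trivial discriminant, and the components of their Clifford algebras are quaternion algebras. By Lemma~\ref{L:invariants}~$(a)$, each component of $\gamma'$ becomes a sum of two symbols over this field. So $\ell(\gamma')\leq3$, by Lemma~\ref{L:quad}~$(b)$.

It follows that $\ell(\gamma'+\rho_Z)\leq k-3$, while $\corr_{Z/F}(\gamma'+\rho_Z)=\alpha$. By $\R(2,n-1)$, the class $\gamma'+\rho_Z$ is realised by a form $h'$ of degree $2k-4$. Then $h_1\perp h'$ has degree $2k$ and trivial discriminant. Over $F(\sqrt d)$, its Clifford invariant equals $e_2(h_1\perp h_2\perp h_3)+\rho=\beta_+$. Hence $e_2(h_1\perp h')=\beta_++(d,\lambda)$ for some $\lambda\in\mg F$. By Lemma~\ref{L:invariants}~$(b)$, we may take $h=\lambda h_1\perp h'$.
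\end{proof}

\begin{prop}\label{P:step}
Let $r,n\geq3$. If $\R(r-1,n)$ and $\R(r-1,2n)$ hold, then so does $\R(r,n)$.
\end{prop}
\begin{proof}
In view of $\R(r-1,2n)$, we may assume that $\ell(\alpha)=r$. Write $\beta_\pm=e_2(\vf_\pm)$ with $\dim\vf_\pm=2k$. The anisotropic part of $\vf_+\perp-\vf_-$ has dimension $2r+2$. So $\vf_+$ and $\vf_-$ have a common subform of dimension $2k-r-1\geq2$. After scaling both forms by the same element, we have
\[\vf_\pm\simeq\la1,-b\ra\perp\vartheta\perp\la-a_\pm\ra\perp\psi_\pm\]
with $a_\pm,b\in\mg F$ and $\dim\psi_\pm=r$. The form $\la-a_+,a_-\ra\perp\psi_+\perp-\psi_-$ has dimension $2r+2$ and Clifford invariant $\alpha$, so it is anisotropic. Hence $a_+a_-$ is not a square, and with the notation of \eqref{E:biquadratic} we have $\ell(\alpha_K)\leq r-1$.

Set
\[\beta'_\pm=\beta_\pm+(a_\pm,b)=e_2(\vartheta\perp\psi_\pm\perp\la-a_\pm b\ra).\]
Then $\ell(\beta'_\pm)\leq k-2$. As $(\beta'_++\beta'_-)_K=\alpha_K$, Lemma~\ref{L:quad}~$(b)$ gives $\ell(\beta'_++\beta'_-)\leq r$. Let $j=\frac k2-1$ and $t=\lceil\frac r4\rceil$. Since $r,n\geq3$, we have $j\geq3\cdot2^{r-2}-1\geq4t$. Proposition~\ref{P:three}, applied to $\beta'_\pm$, now provides $\gamma\in\Br_2(E)$ with
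\[\ell(\gamma)\leq\tfrac k2-1,\qquad\corr_{E/K}\gamma=\alpha_K\qquad\text{and}\qquad\corr_{E/K_\pm}\gamma=(\beta_\pm)_{K_\pm}.\]
By $\R(r-1,n)$, applied to $E/K$, the class $\gamma$ is realised by a form $g$ of degree $k$ over $\alpha_K$. As $e_1(g)=a_+K^{\times2}$, the form $s_*g$ over $\alpha$ has degree $2k$ and trivial discriminant.

Suppose that $a_+$ is a square in $F$. Then $K_+=F\times F$, $E=K\times K$, and both components of $\gamma$ have corestriction $\beta_+$. Hence $e_2(s_*g)=\beta_+$, by Lemma~\ref{L:invariants}~$(c)$. As $\beta_-\equiv\beta_+$ modulo $\alpha$, the same conclusion holds if $a_-$ is a square.

We may thus assume that $E$ is a field. Choose $\varepsilon\in\Br_2(F)$ with $e_2(s_*g)=\beta_++\varepsilon$. The form $(s_*g)_{K_\pm}$ is a transfer of $g_E$ along $E/K_\pm$, so its Clifford invariant is $\corr_{E/K_\pm}\gamma=(\beta_\pm)_{K_\pm}$. Therefore each of the fields $K_+$ and $K_-$ splits $\varepsilon$ or $\varepsilon+\alpha$. These two classes are not both symbols, because $\ell(\alpha)\geq3$. Replacing $\varepsilon$ by $\varepsilon+\alpha$ if necessary, we get that $\varepsilon$ is split by $K_+$ and by $K_-$.

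By the Common Slot Theorem, $\varepsilon=(a_+,\nu)=(a_-,\nu)$ for some $\nu\in\mg F$. Then $(a_+a_-,\nu)=0$, so $\nu=\N_{K/F}(\kappa)$ for some $\kappa\in\mg K$. By Lemma~\ref{L:invariants}, the form $h=s_*(\kappa g)$ has trivial discriminant and
\[e_2(h)=e_2(s_*g)+\corr_{K/F}(a_+,\kappa)=\beta_++\varepsilon+(a_+,\nu)=\beta_+.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:realise}]
Propositions~\ref{P:base} and~\ref{P:even} cover $r\leq2$. The other cases follow from Proposition~\ref{P:step} by induction on $r$.
\end{proof}

\section{The orthogonal $u$-invariant}\label{S:u}

In this section, $D$ is a division algebra which is a tensor product of $r\geq1$ quaternion algebras over $F$, and forms are taken over $[D]$. Recall from Proposition~\ref{P:decomposable} that every central $F$-division algebra of exponent $2$ and degree $2^r$ is of this kind if $r\leq3$ or $\cd_2F\leq2$.

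\begin{thm}\label{T:isotropy}
Let $n\in\nat^+$, where $n$ is even if $r=1$, and $n\geq3$ if $r\geq2$. Let $h$ be a form of rank $n+2$. If $\ell([C(h)])\leq2^{r-1}n-1$, then $h$ is isotropic.
\end{thm}
\begin{proof}
As $4$ divides $\deg h$, the corestriction of $[C(h)]$ is $[D]$. By Theorem~\ref{T:realise}, $[C(h)]$ is realised by a form of rank $n$. Adding a hyperbolic form of rank $2$, we get an isotropic form $h'$ of rank $n+2$ with $C(h')\simeq C(h)$. By Theorem~\ref{T:LT}, the adjoint involutions of $h$ and $h'$ are isomorphic.
\end{proof}

\begin{cor}\label{C:criterion}
Assume that $\cd_2F\leq2$, and let $n$ be as in Theorem~\ref{T:isotropy}. A form $h$ of rank $n+2$ is isotropic if and only if every simple component of $C(h)$ has index at most $2^{2^{r-1}n-1}$. In particular, if $h$ is anisotropic, then it stays so over every field extension of odd degree.
\end{cor}
\begin{proof}
If $h$ is isotropic, then it is Witt equivalent to a form of rank $n$, whose Clifford algebra has degree $2^{2^{r-1}n-1}$ over its centre. The converse follows from Theorem~\ref{T:isotropy} and from Proposition~\ref{P:decomposable}, applied to the components of $C(h)$. The indices in question do not change under extensions of odd degree.
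\end{proof}

\begin{thm}\label{T:main}
Let $F$ be a field with $\I^3F=0$ and $u(F)<\infty$. Let $D$ be a division algebra which is a tensor product of $r$ quaternion algebras over $F$.
\begin{enumerate}[$(a)$]
\item If $r=1$, then $u^+(D)\leq2\lfloor\frac{u(F)}4\rfloor+3$.
\item If $r\geq2$, then $u^+(D)\leq\max\{4,\lceil\frac{u(F)+r}{2^r}\rceil+1\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Set $n=2\lfloor\frac{u(F)}4\rfloor+2$ if $r=1$, and $n=\max\{3,\lceil\frac{u(F)+r}{2^r}\rceil\}$ if $r\geq2$. In both cases $u(F)+r\leq2^rn$. Since hermitian forms over $D$ can be diagonalised, it suffices to show that every form $h$ of rank $n+2$ is isotropic.

Let $\gamma=[C(h)]$. We have
\[2\ell(\gamma)+1\leq u(F)+r\leq2^rn.\]
If $e_1(h)$ is non-trivial, the first inequality is Lemma~\ref{L:quad}~$(c)$. Otherwise it follows from the fact that $2\ell(\beta)+2\leq u(F)$ for every non-zero $\beta\in\Br_2(F)$. Hence $\ell(\gamma)\leq2^{r-1}n-1$, and Theorem~\ref{T:isotropy} applies.
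\end{proof}

In terms of involutions, part $(a)$ says that an $F$-algebra of index $2$ with an anisotropic orthogonal involution has degree at most $4\lfloor\frac{u(F)}4\rfloor+6$.

\section{Anisotropic orthogonal involutions of large degree}\label{S:examples}

Under the hypotheses of Theorem~\ref{T:main}, the number $u(F)$ is even \cite[Proposition 36.3]{EKM08}, and $u(F)\geq2r+2$ because $\ell([D])=r$. We now give examples for all of these values. We rely on Merkurjev's index reduction theorem \cite{Mer91}: if $A$ is a central division algebra over a field $L$ and $\vf$ is a quadratic form over $L$ with $\dim\vf\geq3$, then $A_{L(\vf)}$ is a division algebra unless there is an $L$-algebra homomorphism from the even Clifford algebra $C_0(\vf)$ to $A$.

\begin{lem}\label{L:tower}
Let $u\geq4$. Let $\mathcal P$ be a non-empty class of extensions of a field $F_0$ of characteristic $0$. Assume that $\mathcal P$ is closed under directed unions, under finite extensions of odd degree, and under passing to function fields of $3$-fold Pfister forms and of quadratic forms of dimension $u+1$. Then $\mathcal P$ contains a field $F$ with $u(F)\leq u$, $\I^3F=0$ and $\cd_2F\leq2$.
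\end{lem}
\begin{proof}
Iterating these operations as in \cite{Mer91}, we reach a field $F$ in $\mathcal P$ which has no proper extension of odd degree and over which all $3$-fold Pfister forms and all forms of dimension $u+1$ are isotropic. Then $u(F)\leq u$ and $\I^3F=0$. The absolute Galois group of $F$ is a pro-$2$-group, and $H^3(F,\mathbb Z/2\mathbb Z)\simeq\I^3F/\I^4F=0$ by the theorem of Merkurjev--Suslin and Rost. So $\cd_2F\leq2$.
\end{proof}

\begin{thm}\label{T:examples}
Let $r\in\nat^+$ and let $u\geq2r+2$ be even. There exist a field $F$ with $\I^3F=0$, $\cd_2F\leq2$ and $u(F)=u$, and a division algebra $D$ which is a tensor product of $r$ quaternion algebras over $F$, such that
\[u^+(D)\geq
\begin{cases}
2\lfloor\frac u4\rfloor+3&\text{if }r=1,\\[.5ex]
\lceil\frac{u+r}{2^r}\rceil+1&\text{if }r\geq2.
\end{cases}\]
\end{thm}
\begin{proof}
Write $u=2m+2$, so that $r\leq m$. Over the rational function field $M=\mathbb C(x,y,x_1,y_1,\dots,x_m,y_m)$, let $B$ be the tensor product of the quaternion algebras $(x_i,y_i)_M$ for $1\leq i\leq m$. Recall that a tensor product of symbol algebras whose entries are distinct variables of a rational function field is a division algebra.

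In each of the two cases we shall define an extension $F_0$ of $M$, a central $F_0$-division algebra $D$ of degree $2^r$, and a division algebra $C$ of $2$-power degree whose centre $Z_0$ is an extension of $F_0$ of degree at most $2$. Let $\mathcal P$ be the class of extensions $L/F_0$ such that $B_L$, $D_L$ and $C\otimes_{F_0}L$ are division rings. It will contain $F_0$. It is closed under directed unions and extensions of odd degree. By the index reduction theorem, it is closed under function fields of $3$-fold Pfister forms, whose even Clifford algebras are products of two split algebras of degree $8$. If $\vf$ is a form of dimension $u+1$ over a field $L$ in $\mathcal P$, then $C_0(\vf)$ is central simple of degree $2^{m+1}$ and exponent at most $2$. So $B$ and $D$ stay division algebras over $L(\vf)$. Once this is checked for $C$ as well, Lemma~\ref{L:tower} provides a field $F$ in $\mathcal P$. It satisfies $u(F)=u$, because $\ell([B_F])=m$.

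\smallskip
\emph{The case $r=1$.} Set $l=\lfloor\frac u4\rfloor$, so that $2l\leq m+1$. Let $F_0=Z_0=M$ and $D=(x,y)_M$. Let $C$ be the tensor product of the symbol algebra of degree $4$ with entries $x,y$ and the algebras $(x_i,y_i)_M$ for $1\leq i\leq2l-1$. Then $\deg C=2^{2l+1}$ and $2[C]=[D]$. If $C_0(\vf)$ embedded into $C_L$, its centraliser would have degree at most $2$. This would give $[D_L]=2[C_L]=0$, a contradiction. So we obtain $F$.

The skew-hermitian form $\la i,j,ij\ra$ over $D_F$ with its canonical involution, where $i,j$ are standard generators, has discriminant $-x^2y^2$, which is a square. Hence there is a form $h_0$ of rank $3$ over $[D_F]$ with trivial discriminant. A component $C^+$ of $C(h_0)$ satisfies $2[C^+]=[D_F]$, so $\beta=[C_F]-[C^+]$ lies in $\Br_2(F)$. By $\R(1,n)$ for a large even $n$, there is a form $h_1$ of even rank over $[D_F]$ with trivial discriminant and $e_2(h_1)=\beta$. The anisotropic part $h$ of $h_0\perp h_1$ has odd rank and trivial discriminant, and $e_2(h)=[C_F]$. Thus $C_F$ is Brauer equivalent to an algebra of degree $2^{\rk h-1}$. It follows that $\rk h\geq2l+2$, and then $\rk h\geq2l+3$ by parity.

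\smallskip
\emph{The case $r\geq2$.} Let $Z_0=M(v_1,v'_1,\dots,v_r,v'_r)$ with new variables $v_i,v_i'$. Let $F_0$ be the fixed field of the $M$-automorphism $\iota$ that exchanges $v_i$ and $v'_i$ for all $i$. Set $t=\lceil\frac r2\rceil$. Let $P$ be the tensor product of the $t$ quaternion algebras $(v_1,v_2)_{Z_0},(v_3,v_4)_{Z_0},\dots$, where the last factor is $(v_r,x)_{Z_0}$ if $r$ is odd. Then $C=B_{Z_0}\otimes_{Z_0}P$ is a division algebra of degree $2^{m+t}$.

Let $\alpha=\corr_{Z_0/F_0}[C]=\corr_{Z_0/F_0}[P]$. The corestriction of a symbol has length at most $2$, and that of $(v_r,x)$ is $(v_rv'_r,x)$. Hence $\ell(\alpha)\leq r$. On the other hand, $\alpha_{Z_0}=[P]+\iota[P]$ is a sum of $r$ symbols in distinct variables (using $v_rv_r'$ in place of $v_r'$ if $r$ is odd), so it has index $2^r$. Thus the division algebra $D$ of class $\alpha$ is a tensor product of $r$ quaternion algebras.

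Let $L$ and $\vf$ be as above and set $L'=Z_0\otimes_{F_0}L$. If $C_{L'(\vf)}$ were not a division algebra, we would have $C_{L'}\simeq C_0(\vf)_{L'}\otimes_{L'}C'$ with $\deg C'=2^{t-1}$. Then $\alpha_L=\corr_{L'/L}[C']$ would have index at most $2^{2t-2}<2^r$, a contradiction. So we obtain $F$.

Let $Z=Z_0\otimes_{F_0}F$ and $n=\lceil\frac{u+r}{2^r}\rceil$. By Theorem~\ref{T:realise}, the class $[C_Z]$ is realised by forms over $[D_F]$ of every sufficiently large rank. We choose one whose rank is congruent to $n+1$ modulo $2$ and let $h$ be its anisotropic part. It is non-zero, since its discriminant is non-trivial, and it still realises $[C_Z]$. Comparing the degree of $C(h)$ with the index of $C_Z$, we get $2^{r-1}\rk h-1\geq m+t$. Hence $2^r\rk h\geq u+r$, that is, $\rk h\geq n$. By parity, $\rk h\geq n+1$.
\end{proof}

\begin{cor}
The bound in Theorem~\ref{T:main}~$(a)$ is optimal for every even value $u(F)\geq4$. For each $r\geq2$, the bound in Theorem~\ref{T:main}~$(b)$ is optimal for every even value $u(F)>2^{r+1}-r$. This remains so among fields of cohomological $2$-dimension $2$.
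\end{cor}
\begin{proof}
If $r\geq2$ and $u+r>2^{r+1}$, then $u\geq2r+2$ and $\lceil\frac{u+r}{2^r}\rceil+1\geq4$. So both claims follow from Theorem~\ref{T:examples}.
\end{proof}

\begin{rem}\label{R:open}
Let $r\geq2$ and $2r+2\leq u(F)\leq2^{r+1}-r$; for biquaternion algebras this means $u(F)=6$. By Theorems~\ref{T:main} and~\ref{T:examples}, the optimal bound lies between $\lceil\frac{u(F)+r}{2^r}\rceil+1$, which is $2$ or $3$, and $4$. We have not determined it. The lower value would be the correct one if $\R(r,n)$ also held for $n=1,2$.
\end{rem}

\end{document}
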